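\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\title[Steady flows driven by a point force]{Steady Navier--Stokes flows driven by a point force. The four-dimensional case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stationary Navier--Stokes system
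\[
-\Delta u+\dv(u\otimes u)+\nabla p=b\,\delta_0,\qquad \dv u=0\qquad\text{in }\R^4,
\]
and prove that for every $b\in\R^4$ it has a solution which is smooth away from the origin and vanishes at infinity. This is the four-dimensional counterpart of Landau's jet. In contrast with dimension three, the force is supercritical and no solution with $b\ne0$ can be self-similar.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The point force problem}

This paper deals with the flow produced by a force $b\in\R^n$ applied at a single point of a viscous fluid:
\begin{equation}\label{P}
\begin{cases}
-\Delta u+\dv(u\otimes u)+\nabla p=b\,\delta_0&\text{in }\R^n,\\
\dv u=0&\text{in }\R^n,\\
u\in L^2_{\rm loc}(\R^n)\cap C^\infty(\R^n\setminus\{0\}),\\
u(x)\to0&\text{as }|x|\to\infty.
\end{cases}
\end{equation}
The first equation is understood in the very weak sense, that is,
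\begin{equation}\label{weak}
-\int\bigl(u\cdot\Delta\varphi+u\otimes u:\nabla\varphi\bigr)\,dx=b\cdot\varphi(0)
\end{equation}
for all smooth, compactly supported, divergence-free fields $\varphi$.

For $n=3$ the problem was solved by Landau \cite{La} in 1944 (see also \cite{Sq,CK}). His solutions are explicit axisymmetric jets, homogeneous of degree $-1$. \v Sver\'ak \cite{Sv} proved that there are no other nonzero $(-1)$-homogeneous smooth flows in $\R^3\setminus\{0\}$. Landau's jets also give the leading term of small steady flows at infinity \cite{KS} and at isolated singularities \cite{MT}.

For $n\ge4$ this approach breaks down. There are no nonzero $(-1)$-homogeneous smooth flows in $\R^n\setminus\{0\}$ (see \cite[Theorem 3]{Sv} and the references given there). More generally, Bang, Gui, Liu, Wang and Xie \cite{BGLWX}, improving on Kim and Kozono \cite{KK}, showed that a singularity of size $O(|x|^{-1})$ is always removable. On the side of existence, there is a well developed theory for bounded forces \cite{Ge,FR,St,WY} and for forces homogeneous of the critical degree $-3$ \cite{Sh,GLWX,Ma}. The Dirac mass has degree $-n$ and lies outside this theory. Convex integration produces steady flows of supercritical regularity \cite{Lu}, but it does not provide smoothness outside a point. To our knowledge, no solution of \eqref{P} was known for any $n\ge4$ and any $b\neq0$.

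Our purpose is to solve \eqref{P} for $n=4$.

\subsection{Main results and strategy}

From now on $n=4$. The scaling $u\mapsto\lambda u(\lambda\,\cdot)$ changes $b$ into $b/\lambda$, so a small force is no easier to handle than a large one. Nor can one perturb the solution $\cS(x)b$ of the linear problem, where
\[
\cS(x)=\frac1{8\pi^2}\Bigl(\frac{I}{|x|^2}+\frac{2\,x\otimes x}{|x|^4}\Bigr)
\]
is the Stokes tensor, because $\cS\notin L^2_{\rm loc}$. In fact every solution is far from the critical space $L^4$.

\begin{proposition}\label{lower}
Let $b\ne0$ and let $u\in L^2_{\rm loc}(\R^4)$ satisfy \eqref{weak}. Then
\[
\int_{B_r}|u|^2\,dx\ge c\,|b|\,r\qquad\text{for }0<r\le|b|,
\]
with an absolute constant $c>0$. In particular $u\notin L^{8/3}(B_r)$ for any $r>0$.
\end{proposition}

We shall mollify the force and pass to the limit. This calls for three things:
\begin{enumerate}
\item[(i)] estimates away from the origin which depend only on $\int|u|^2$;
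\item[(ii)] a bound for $\int|u|^2$ which excludes concentration at the origin;
\item[(iii)] approximate solutions to which (i) and (ii) apply.
\end{enumerate}
All three will be obtained for flows whose vorticity has one sign.

Write $x=(x',z)\in\R^3\times\R$ and $\rho=|x'|$. We call $u$ \emph{axisymmetric} if $u=u_\rho(\rho,z)\,e_\rho+u_z(\rho,z)\,e_z$, where $e_\rho=(x'/\rho,0)$ and $e_z=(0,1)$. Its vorticity is the scalar $\omega=\partial_zu_\rho-\partial_\rho u_z$. Point (i) is settled by the following estimate, in which nothing is assumed to be small.

\begin{theorem}\label{local}
Let $D\subset\R^4$ be a bounded domain, invariant under rotations about the $z$-axis, and let $D'\Subset D$. Let $u$ be a smooth axisymmetric solution of the unforced stationary Navier--Stokes system in $D$, with $\omega\ge0$. Then, for every $k\ge0$,
\[
\|u\|_{C^k(D')}\le C\bigl(1+\|u\|_{L^2(D)}\bigr)^{a_k}\|u\|_{L^2(D)},
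\]
where $a_k$ depends only on $k$, and $C$ only on $k$, $D$, $D'$.
\end{theorem}

The proof rests on the head pressure $H=p+|u|^2/2$, following Frehse and R\r u\v zi\v cka \cite{FR} and Struwe \cite{St}. It also uses local boundedness for divergence-free drifts in $L^q$ with $q>(n-1)/2$, due to Kontovourkis \cite{Ko} (see Albritton and Dong \cite{AD}). The value $q=2$ is admissible precisely when $n\le4$.

For (ii) we regard $\Om=\omega/\rho$ as a function on $\R^6$, in analogy with Ni's treatment of vortex rings \cite{Ni}, and we use two identities of Pohozaev type. The first comes from translations along the axis. It shows that far from the origin the averages of $\Om$ are controlled by the force. The second is obtained with the multiplier $z|x|^{-\gamma}$. After symmetrization, the nonlinear term becomes a quadratic form in $\Om$ whose kernel is \emph{pointwise} larger than a multiple of the kernel of the kinetic energy, weighted by $|x|^{-\gamma}$. Since $\Om\ge0$, this bounds the energy near the origin by quantities supported away from it. Symmetrization for vorticities of one sign is a familiar tool for the evolutionary Euler equations \cite{De,ISG}; for monotone moments of axisymmetric flows see \cite{CJ,GMT}.

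Finally, (iii) follows from a degree argument. We arrive at the following result.

\begin{theorem}\label{main}
For every $b\in\R^4\setminus\{0\}$, Problem \eqref{P} has a solution $u$. In coordinates where $b=|b|e_z$, it is axisymmetric and $\omega\ge0$. There are absolute constants $C$ and $a$ such that
\begin{align}
\int_{B_r}|u|^2\,dx&\le C|b|^2\Bigl(\frac r{|b|}\Bigr)^{1/50}&&\text{for }0<r\le|b|,\label{m1}\\
|u(x)|&\le\frac C{|b|}\Bigl(\frac{|b|}{|x|}\Bigr)^{a}&&\text{for }0<|x|\le|b|,\label{m2}\\
|u(x)-\cS(x)b|&\le C\,\frac{|b|^2}{|x|^3}\log\frac{2|x|}{|b|}&&\text{for }|x|\ge|b|.\label{m3}
\end{align}
Moreover, $u$ is the limit, in $L^2_{\rm loc}(\R^4)$ and in $C^\infty_{\rm loc}(\R^4\setminus\{0\})$, of a sequence of smooth decaying flows driven by mollifications of $b\,\delta_0$.
\end{theorem}

\subsection{Further questions}

The exponents in \eqref{m1} and \eqref{m2} are not meant to be sharp.

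\smallskip
\textit{Question 1. What is the exact behaviour of $u$ at the origin?}
\smallskip

A formal boundary layer computation, which we do not justify, suggests a jet of width $z^2/|b|$ and speed $|b|^2/z^3$ along the positive axis. The lower bound of Proposition \ref{lower} would then be attained. We also do not know whether the solution is unique among axisymmetric flows with $\omega\ge0$.

\smallskip
\textit{Question 2. Is \eqref{P} solvable when $n\ge5$?}
\smallskip

Our proof does not cover this case. The linear estimate behind Theorem \ref{local} is false for drifts in $L^{(n-1)/2}$, see \cite{AD}.

Theorem \ref{local} is proved in Section \ref{s2}. Section \ref{s3} introduces the approximating problem, derives the two identities, and ends with the proofs of Theorem \ref{main} and Proposition \ref{lower}. The appendix contains the pointwise inequality for the kernel.

\section{Local estimates in terms of the kinetic energy}\label{s2}

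In this section $D'\Subset D$ are bounded open subsets of $\R^4$, and constants may depend on them. We denote the weak $L^1$ quasinorm by
\[
[w]_D=\sup_{t>0}\,t\,\bigl|\{x\in D:|w(x)|>t\}\bigr|.
\]

\subsection{The case of a scalar equation}

The next lemma is a version of the results of \cite{Ko,AD}. We give the proof, which follows their slicing argument, because we need lower order terms and a polynomial dependence on the drift.

\begin{lemma}\label{moser}
Let $v$ be smooth and divergence-free in $D$, and let $E=\int_D|v|^2$. Let $w\ge0$ be locally Lipschitz and satisfy
\[
-\Delta w+v\cdot\nabla w\le\Lambda(|\nabla w|+w)
\]
weakly in $D$, with $\Lambda\ge0$. Then $\sup_{D'}w\le C(1+E)^4[w]_D$, where $C=C(\Lambda,D,D')$.
\end{lemma}

\begin{proof}
By covering and rescaling we may suppose that $D'=B_1$ and $\overline{B_2}\subset D$. Fix $1\le\sigma<\tau\le2$ and put $d=\tau-\sigma$. The set
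\[
A=\Bigl\{r\in(\sigma,\tau):\int_{\partial B_r}|v|^2\le\frac{2E}d\Bigr\}
\]
has measure at least $d/2$. The radial function $\eta(x)=|A\cap(|x|,\infty)|/|A|$ equals $1$ in $B_\sigma$, vanishes outside $B_\tau$, and satisfies $|\nabla\eta|\le2d^{-1}\mathbf 1_A(|x|)$.

Let $q\ge2$ and $W=w^{q/2}$. Test the inequality with $q\eta^4w^{q-1}$. Using $\dv v=0$ and Young's inequality we find
\[
\int\eta^4|\nabla W|^2\le Cqd^{-2}\int_{B_\tau}W^2+4\int\eta^3|\nabla\eta|\,|v|\,W^2.
\]
On the three-dimensional sphere $\partial B_r$ one has $\|W\|_{L^4}^2\le C\|W\|_{L^2}^{1/2}\|W\|_{H^1}^{3/2}$. Hence for $r\in A$, with all norms taken on $\partial B_r$,
\begin{align*}
4\int_{\partial B_r}\eta^3|\nabla\eta|\,|v|\,W^2
&\le CE^{1/2}d^{-3/2}\eta^3\|W\|_{L^2}^{1/2}\|W\|_{H^1}^{3/2}\\
&\le\tfrac12\eta^4\|W\|_{H^1}^2+CE^2d^{-6}\|W\|_{L^2}^2.
\end{align*}
We integrate in $r$ and absorb the gradient term:
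\[
\int_{B_\sigma}|\nabla W|^2\le Cq(1+E)^2d^{-6}\int_{B_\tau}W^2.
\]
This holds for all $\sigma<\tau$ and $q\ge2$. Since $H^1\subset L^4$, Moser's iteration with $q=2,4,8,\dots$ gives
\[
\sup_{B_\sigma}w^2\le C(1+E)^4d^{-12}\int_{B_\tau}w^2\le C(1+E)^4d^{-12}\,[w]_D\,\sup_{B_\tau}w.
\]
Therefore $\sup_{B_\sigma}w\le\frac12\sup_{B_\tau}w+C(1+E)^4(\tau-\sigma)^{-12}[w]_D$. The usual iteration on the radii completes the proof.
\end{proof}

\subsection{The case of the Navier--Stokes system}

Throughout this subsection $(u,p)$ is a smooth solution of
\begin{equation}\label{NS}
-\Delta u+u\cdot\nabla u+\nabla p=f,\qquad\dv u=0\qquad\text{in }D.
\end{equation}
We begin with two general facts.

\begin{lemma}\label{pressure}
Let $D$ be connected and $K=1+\int_D|u|^2+\|f\|_{L^\infty(D)}$. After adding a constant to $p$, we have $[p]_{D'}\le CK$ and
\[
\Bigl|\int p\,\varphi\Bigr|\le CK\|\varphi\|_{C^1}\qquad\text{for all }\varphi\in C_c^\infty(D').
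\]
\end{lemma}

\begin{proof}
Let $p_1=R_iR_j(\mathbf 1_Du_iu_j)$, where the $R_i$ are the Riesz transforms, and let $p_2=\Delta^{-1}\dv(\mathbf 1_Df)$. Both bounds hold for $p_1$ in $D$, by the weak $(1,1)$ inequality and because $\|R_iR_j\varphi\|_{L^\infty}\le C\|\varphi\|_{C^1}$. Also $|p_2|\le CK$. The function $h=p-p_1-p_2$ is harmonic in $D$, and
\[
\nabla h=\Delta u-\dv(u\otimes u)+f-\nabla p_1-\nabla p_2.
\]
Convolving with a radial mollifier and using the mean value property, we get $|\nabla h|\le CK$ on compact subsets of $D$. So the oscillation of $h$ in $D'$ is at most $CK$.
\end{proof}

\begin{lemma}\label{boot}
Let $K\ge1$ and $k\ge0$.
\begin{enumerate}
\item[(a)] If $\|u\|_{L^{9/2}(D)}+\|f\|_{L^\infty(D)}\le K$, then $|u|\le CK^{16}$ in $D'$.
\item[(b)] If $|u|\le K$ in $D$, then $\|u\|_{C^k(D')}\le C_kK^{k+3}\bigl(\|u\|_{L^2(D)}+\|f\|_{C^k(D)}\bigr)$.
\end{enumerate}
\end{lemma}

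\begin{proof}
For $1<q<\infty$ and $D_1\Subset D_2\subset D$, the interior estimate for the Stokes system without pressure term (see \cite{ST} or \cite[Theorem IV.4.4 and Remark IV.4.2]{Ga}) gives
\begin{equation}\label{stokes}
\|u\|_{W^{1,q}(D_1)}\le C\bigl(\|u\otimes u\|_{L^q(D_2)}+\|u\|_{L^q(D_2)}+\|f\|_{L^q(D_2)}\bigr).
\end{equation}
For (a), apply \eqref{stokes} on shrinking sets with $q=\frac94,\frac{18}7,\frac{18}5,18$. By Sobolev embedding this bounds $u$ successively in $L^{36/7}$, $L^{36/5}$, $L^{36}$ and $L^\infty$.

For (b), use $|u\otimes u|\le K|u|$ with $q=2,4,8$. Then apply the same estimate to the differentiated equations, together with $\|u\otimes u\|_{W^{j,8}}\le CK\|u\|_{W^{j,8}}$ for $j=1,\dots,k$. This bounds $u$ in $W^{k+1,8}\subset C^k$.
\end{proof}

Now let $u$ be axisymmetric and $f=F(\rho,z)e_z$. Taking the curl of \eqref{NS} gives
\begin{equation}\label{omega}
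-\Delta\omega+\frac{2\omega}{\rho^2}+u\cdot\nabla\omega-\frac{2u_\rho}\rho\,\omega=-\partial_\rho F,
\end{equation}
while the head pressure $H=p+|u|^2/2$ satisfies
\begin{equation}\label{head}
-\Delta H+u\cdot\nabla H=-\omega^2+f\cdot u-\dv f.
\end{equation}
An upper bound for $H$ turns out to control the velocity.

\begin{proposition}\label{reg}
Let $D$ be invariant under rotations about the axis. Let $u$ be axisymmetric with $\omega\ge0$, and let $f=F(\rho,z)e_z$. Suppose that, for some $K\ge1$,
\[
\int_D|u|^2\le K,\qquad\|f\|_{C^1(D)}\le K,\qquad H\le K\ \text{ in }D,
\]
and that $|\int p\,\varphi|\le K\|\varphi\|_{C^1}$ for all $\varphi\in C_c^\infty(D)$. Then $|u|\le CK^{80}$ in $D'$.
\end{proposition}

\begin{proof}
Choose open sets $D'\Subset D_1\Subset D_2\Subset D$ and put $s=14/5$.

\emph{Step 1: we have $\int_{D_2}|u|^2\rho^{-s}\,dx\le CK$.}
It is enough to prove this near a point $(0,z_0)\in D$. Take cut-off functions $0\le\eta(\rho),\chi(z)\le1$, equal to $1$ near $0$ and $z_0$ respectively, such that $\eta\chi$ has compact support in $D$. The field $\xi=\xi_\rho e_\rho$, with $\xi_\rho=\chi^4\eta\rho^{1-s}$, belongs to $W^{1,1}$ because $s<3$. Since $f\cdot\xi=0$, testing \eqref{NS} with $\xi$ gives
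\[
\int\bigl(u_\rho^2\,\partial_\rho\xi_\rho+u_\rho u_z\,\partial_z\xi_\rho+p\dv\xi+\Delta u\cdot\xi\bigr)\,dx=0.
\]
Here $\dv\xi=\chi^4\bigl((3-s)\eta\rho^{-s}+\eta'\rho^{1-s}\bigr)$. Writing $p=H-|u|^2/2$ in the singular term, we obtain
\begin{multline*}
\int\chi^4\eta\rho^{-s}\Bigl(\frac{3-s}2|u|^2+(s-1)u_\rho^2\Bigr)
=(3-s)\int\chi^4\eta\rho^{-s}H\\
+\int\chi^4\eta'\rho^{1-s}(u_\rho^2+p)+4\int\chi^3\chi'\eta\rho^{1-s}u_\rho u_z+\int\Delta u\cdot\xi.
\end{multline*}
The first two terms on the right are at most $CK$ by assumption; note that $\eta'$ vanishes near the axis.

Let $J=\int\chi^4\eta\rho^{-s}|u|^2$, which is finite, and let $\theta>0$. Young's inequality gives $\chi^3\rho^{1-s}\le\theta\chi^4\rho^{-s}+C_\theta\rho^{4-s}$, so the third term is at most $C\theta J+C_\theta K$. For the last one we use $(\Delta u)_\rho=\partial_z\omega$ and integrate by parts twice:
\begin{align*}
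\int\Delta u\cdot\xi&=\int\bigl(u_\rho\,\partial_z^2\xi_\rho-u_z\,\partial_z\dv\xi\bigr)\\
&\le C\int_D|u|\,(\chi^2\eta\rho^{-s}+1)\le\theta J+C_\theta K.
\end{align*}
Taking $\theta$ small yields $J\le CK$.

\emph{Step 2: we have $|u|\le CK^5\rho^{-3/5}$ in $D_1$.}
Let $x_0\in D_1$ lie off the axis and set $\ell=c\rho(x_0)$. Here $c\in(0,\frac18]$ is independent of $x_0$ and so small that $B_{4\ell}(x_0)\subset D_2$. Consider $v(y)=\ell u(\ell y)$ in $B_4(y_0)$, where $y_0=x_0/\ell$. In this ball $4\le\rho\le C$, and Step 1 gives
\[
\int_{B_4(y_0)}|v|^2\,dy=\ell^{-2}\int_{B_{4\ell}(x_0)}|u|^2\,dx\le CK\ell^{4/5}.
\]
Let $\omega_v\ge0$ be the vorticity of $v$ and $\Gamma=\omega_v/\rho^2$. By \eqref{omega},
\[
-\Delta\Gamma+v\cdot\nabla\Gamma=\frac4\rho\,\partial_\rho\Gamma+\frac{4\Gamma}{\rho^2}-\frac{\ell^4}{\rho^2}(\partial_\rho F)(\ell y).
\]
So $w=\Gamma+K\ell^4$ satisfies the inequality of Lemma \ref{moser} with $\Lambda=1$. Because $\omega_v\ge0$, integrating it by parts against a cut-off function gives
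\[
\|\omega_v\|_{L^1(B_3(y_0))}\le C\|v\|_{L^1(B_4(y_0))}.
\]
Thus $[w]_{B_3(y_0)}\le CK\ell^{2/5}$, and Lemma \ref{moser} yields $\omega_v\le CK^5\ell^{2/5}$ in $B_2(y_0)$. Since $\Delta v_i=\partial_j(\partial_jv_i-\partial_iv_j)$, it follows that
\[
|v(y_0)|\le C\Bigl(\|v\|_{L^1(B_2(y_0))}+\sup_{B_2(y_0)}\omega_v\Bigr)\le CK^5\ell^{2/5}.
\]
Dividing by $\ell$ proves the claim.

\emph{Step 3.} As $\frac35\cdot\frac92<3$, Step 2 gives $\|u\|_{L^{9/2}(D_1)}\le CK^5$. We conclude by Lemma \ref{boot}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $E=\int_D|u|^2$, and choose rotation invariant open sets $D'\Subset D_1\Subset D_2\Subset D_3\Subset D$. Normalize $p$ in $D_3$ by Lemma \ref{pressure}, so that $[H]_{D_3}\le C(1+E)$. By \eqref{head}, the positive part $H^+$ satisfies the inequality of Lemma \ref{moser} with $\Lambda=0$. Hence $H\le C(1+E)^5$ in $D_2$. Proposition \ref{reg} now bounds $|u|$ in $D_1$ by $C(1+E)^{400}$, and Lemma \ref{boot}(b) gives the result.
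\end{proof}

\section{The existence result}\label{s3}

\subsection{The approximating problem}

Points of $\R^6$ are written $X=(X',z)\in\R^5\times\R$, and we keep the notation $\rho=|X'|$. A function of $(\rho,z)$ may then be regarded as a function on $\R^4$ or on $\R^6$. For such functions $dX=\frac{2\pi}3\rho^2\,dx$. Balls centred at the origin are denoted by $B_r$ in $\R^4$ and by $\BB_r$ in $\R^6$. We set $\jp X=1+|X|$, and we let
\[
G(X)=\frac1{4\pi^3|X|^4}
\]
be the fundamental solution of $-\Delta$ in $\R^6$. Recall that $|h|\le\jp X^{-\alpha}$ implies
\begin{equation}\label{conv}
|G*h|+\jp X|\nabla G*h|\le C_\alpha
\begin{cases}
\jp X^{2-\alpha}&\text{if }2<\alpha<6,\\
\jp X^{-4}\log(1+\jp X)&\text{if }\alpha=6,\\
\jp X^{-4}&\text{if }\alpha>6.
\end{cases}
\end{equation}

To a function $\Om(\rho,z)$ we associate $\Phi=G*\Om$ and the vector fields
\begin{equation}\label{BS}
\begin{aligned}
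u=u[\Om]&=(-x'\Phi_z,\ 3\Phi+\rho\Phi_\rho)&&\text{on }\R^4,\\
U&=(-X'\Phi_z,\ 3\Phi+\rho\Phi_\rho)&&\text{on }\R^6.
\end{aligned}
\end{equation}
Subscripts on scalar functions denote derivatives. Direct differentiation shows that
\begin{equation}\label{divs}
\dv u=0,\qquad\dv U=-2\Phi_z,\qquad\omega=-\rho\,\Delta_{\R^6}\Phi=\rho\,\Om.
\end{equation}
If $\Om$ is bounded and compactly supported, Hardy's inequality in the variable $X'\in\R^5$ gives
\begin{equation}\label{energy}
\begin{split}
\int_{\R^4}|u[\Om]|^2\,dx&\le C\int_{\R^6}\Bigl(\frac{\Phi^2}{\rho^2}+|\nabla\Phi|^2\Bigr)dX\\
&\le C\iint G(X-Y)\,\Om(X)\Om(Y)\,dX\,dY.
\end{split}
\end{equation}

Fix a smooth nonincreasing function $\phi$ on $[0,\infty)$ which vanishes on $[1,\infty)$ and satisfies $\int_{\R^4}\phi(|x|^2)\,dx=1$. For $0<\e\le\frac14$ put
\[
F_\e=\e^{-4}\phi(|x|^2/\e^2),\qquad g_\e=-\rho^{-1}\partial_\rho F_\e=-2\e^{-6}\phi'(|X|^2/\e^2).
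\]
The function $g_\e$ is smooth, radial and nonnegative, it is supported in $\overline{\BB_\e}$, and $\int_{\R^6}g_\e\,dX=2\pi$. We take the force $f=\beta F_\e e_z$ with $0\le\beta\le1$. In terms of $\Om$, equation \eqref{omega} becomes
\begin{equation}\label{E}
-\Delta\Om+U\cdot\nabla\Om+\Phi_z\Om=\beta g_\e\qquad\text{in }\R^6,
\end{equation}
or equivalently, by \eqref{divs},
\begin{equation}\label{Ediv}
-\Delta\Om+\dv(\Om U)+3\Phi_z\Om=\beta g_\e\qquad\text{in }\R^6.
\end{equation}

\begin{definition}
Let $\cX$ be the Banach space of functions $\Om(\rho,z)$ of class $C^1(\R^6)$ with finite norm
\[
\|\Om\|_\cX=\sup_{\R^6}\bigl(\jp X^{7/2}|\Om|+\jp X^{9/2}|\nabla\Om|\bigr).
\]
On $\cX$ we also consider the weaker norm
\[
\cN(\Om)=\int_{\BB_1}|\Om|\,dX+\sup_{|X|\ge1}|X|^{7/2}|\Om|
\]
and the operator
\[
T_\e(\beta,\Om)=G*\bigl(\beta g_\e-U\cdot\nabla\Om-\Phi_z\Om^+\bigr).
\]
\end{definition}

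\begin{lemma}\label{fixed}
The map $T_\e:[0,1]\times\cX\to\cX$ is continuous and compact, and $\|T_\e(0,\Om)\|_\cX\le C\|\Om\|_\cX^2$. If $\Om=T_\e(\beta,\Om)$, then $\Om$ is a smooth nonnegative solution of \eqref{E}, and
\begin{equation}\label{decay}
\Om+\jp X|\nabla\Om|=O(\jp X^{-4}).
\end{equation}
Furthermore $u=u[\Om]$ is a smooth solution of \eqref{NS} in $\R^4$ with $f=\beta F_\e e_z$, it vanishes at infinity, and
\begin{equation}\label{L4}
\|u\|_{L^4(\R^4)}\le C\|F_\e\|_{L^{4/3}(\R^4)}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{conv}, $|U|+\jp X|\nabla\Phi|\le C\|\Om\|_\cX\jp X^{-3/2}$. So $\Om\mapsto U\cdot\nabla\Om+\Phi_z\Om^+$ maps $\cX$ continuously into the space of continuous functions with norm $\sup\jp X^6|h|$, with a quadratic bound. Convolution with $G$ is compact from this space into $\cX$, by \eqref{conv} and local $C^{1,1/2}$ estimates.

Let $\Om$ be a fixed point. It is of class $C^2$, tends to zero at infinity, and satisfies $-\Delta\Om+U\cdot\nabla\Om\ge0$ in $\{\Om<0\}$. The strong maximum principle gives $\Om\ge0$. Hence \eqref{E} holds, and $\Om$ is smooth by elliptic regularity. Two applications of \eqref{conv}, first with $\alpha=6$ and then with some $\alpha>6$, give \eqref{decay}.

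By \eqref{E}, the field $-\Delta u+u\cdot\nabla u-f$ has zero curl, so it is a gradient. This proves \eqref{NS}. By \eqref{decay} and \eqref{conv}, $\nabla^j\Phi=O(\jp X^{-2-j})$ for $j=0,1,2$. Cutting off $\Phi$ in \eqref{BS} therefore produces compactly supported divergence-free fields which converge to $u$ in $L^4$, with gradients converging in $L^2$. Using them as test fields we get $\int|\nabla u|^2=\int f\cdot u$, and \eqref{L4} follows from Sobolev's inequality.
\end{proof}

\subsection{The two Pohozaev identities}

In this subsection $\Om$ is a fixed point of $T_\e(\beta,\cdot)$ such that
\begin{equation}\label{small}
\cN(\Om)\le\delta,
\end{equation}
where $\delta\in(0,1]$ is an absolute constant, chosen in the next lemma. \emph{The constants $C$ do not depend on $\e$, $\beta$ or $\Om$.} We split $\Om=\Om^{\rm in}+\Om^{\rm out}$, with $\Om^{\rm in}=\mathbf 1_{\BB_2}\Om$, and accordingly $\Phi=\Phi^{\rm in}+\Phi^{\rm out}$. The mean of $\Om$ over $\partial\BB_r$ is denoted by $\overline\Om(r)$.

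\begin{lemma}\label{outer}
If $\delta$ is small enough, then
\begin{gather}
\overline\Om(r)\le C\beta r^{-4}\qquad\text{for }r\ge2,\label{mean}\\
|\Phi^{\rm out}|+\jp X|\nabla\Phi^{\rm out}|\le C\beta^{1/7}\jp X^{-3/2}\qquad\text{in }\R^6.\label{out}
\end{gather}
\end{lemma}

\begin{proof}
Since $\partial_zG$ is odd, we have the identity
\[
\int_{\R^6}\Phi_z\,\Om\,dX=\iint\partial_zG(X-Y)\,\Om(X)\Om(Y)\,dX\,dY=0,
\]
the integrals being absolutely convergent by \eqref{decay}. Integrating \eqref{Ediv} over $\BB_r$, with $r\ge2$, we thus obtain
\begin{equation}\label{poho1}
-\pi^3r^5\,\overline\Om{}'(r)=2\pi\beta-\int_{\partial\BB_r}\Om\,U\cdot\frac Xr+3\int_{\R^6\setminus\BB_r}\Phi_z\Om\,dX.
\end{equation}
By \eqref{small} and \eqref{conv},
\begin{equation}\label{Usmall}
|U|+|X||\nabla\Phi|\le C\delta|X|^{-3/2}\qquad\text{for }|X|\ge2.
\end{equation}
Let $M=\sup_{r\ge2}r^4\overline\Om(r)$, which is finite by \eqref{decay}. As $\Om\ge0$, both integrals in \eqref{poho1} are bounded in absolute value by $C\delta Mr^{-1/2}$. Hence $-\overline\Om{}'(r)\le C(\beta+\delta M)r^{-5}$. Integration from $r$ to $\infty$ gives $M\le C(\beta+\delta M)$. We fix $\delta$ so that $C\delta\le\frac12$, and \eqref{mean} follows.

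We also know that $0\le\Om^{\rm out}\le|X|^{-7/2}$. Combined with \eqref{mean}, this gives for $r\ge2$
\[
\Bigl(r^{-6}\int_{\BB_{2r}\setminus\BB_r}\Om^7\,dX\Bigr)^{1/7}\le C\beta^{1/7}r^{-7/2}.
\]
Since $G$ and $\nabla G$ belong to $L^{7/6}_{\rm loc}(\R^6)$, H\"older's inequality on dyadic annuli yields \eqref{out}.
\end{proof}

We turn to the inner part. For $0\le\gamma\le\frac1{50}$ define the weighted energy
\[
\cE_\gamma=\iint|X|^{-\gamma}\,G(X-Y)\,\Om^{\rm in}(X)\,\Om^{\rm in}(Y)\,dX\,dY<\infty.
\]
Restricting the integral to $\BB_t\times\BB_t$, we see that
\begin{equation}\label{mass}
\int_{\BB_t}\Om\,dX\le Ct^{2+\gamma/2}\,\cE_\gamma^{1/2}\qquad\text{for }0<t\le2.
\end{equation}

\begin{proposition}\label{inner}
For $0\le\gamma\le\frac1{50}$ we have $\cE_\gamma\le C(\beta^{2/7}+\gamma^2)$.
\end{proposition}

\begin{proof}
Let $\zeta=z|X|^{-\gamma}$, and let $\eta\in C_c^\infty(\BB_3)$ be radial and equal to $1$ in $\BB_2$. We test \eqref{Ediv} with $\varphi=\eta\zeta\in W^{2,1}(\R^6)$. The force does not contribute, because $g_\e$ is even in $z$ and $\varphi$ is odd. Therefore
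\begin{equation}\label{poho2}
\int_{\R^6}\Om\,\bigl(U\cdot\nabla\varphi-3\Phi_z\varphi+\Delta\varphi\bigr)\,dX=0.
\end{equation}
The part of this integral over $\BB_3\setminus\BB_2$ is $O(\beta)$, by \eqref{mean} and \eqref{Usmall}. In $\BB_2$ we have $\varphi=\zeta$ and
\[
|\Delta\zeta|=\gamma(6-\gamma)|z||X|^{-2-\gamma}\le6\gamma|X|^{-1-\gamma}.
\]
Moreover, by \eqref{BS},
\begin{equation}\label{V}
U\cdot\nabla\zeta-3\Phi_z\zeta=V\cdot\nabla\Phi+3\zeta_z\Phi,\qquad V:=\bigl(\zeta_zX',\,-3\zeta-\rho\zeta_\rho\bigr).
\end{equation}
Since $|V|+|\zeta_z|\le C|X|^{-\gamma}$ in $\BB_2$, the terms containing $\Phi^{\rm out}$ can be estimated by \eqref{out}. Hence \eqref{poho2} gives
\begin{align*}
Q&:=\int\Om^{\rm in}\bigl(V\cdot\nabla\Phi^{\rm in}+3\zeta_z\Phi^{\rm in}\bigr)\,dX\\
&\le C\beta+C(\beta^{1/7}+\gamma)\int\Om^{\rm in}|X|^{-1-\gamma}\,dX
\le C\beta+C(\beta^{1/7}+\gamma)\,\cE_\gamma^{1/2}.
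\end{align*}
In the last step we summed \eqref{mass} over dyadic values of $t$.

On the other hand, $\nabla G(X)=-4G(X)X/|X|^2$. Writing $Q$ as a double integral and exchanging $X$ and $Y$, we find
\[
Q=\frac12\iint\kappa(X,Y)\,G(X-Y)\,\Om^{\rm in}(X)\,\Om^{\rm in}(Y)\,dX\,dY,
\]
where
\begin{equation}\label{kappa}
\kappa(X,Y)=3\bigl(\zeta_z(X)+\zeta_z(Y)\bigr)-4\,\frac{(V(X)-V(Y))\cdot(X-Y)}{|X-Y|^2}.
\end{equation}
By Proposition \ref{kernel}, $\kappa\ge\frac12(|X|^{-\gamma}+|Y|^{-\gamma})$. As $\Om\ge0$, it follows that $Q\ge\frac12\cE_\gamma$. The two bounds for $Q$ and Young's inequality prove the claim.
\end{proof}

These bounds pass to the velocity as follows.

\begin{lemma}\label{velocity}
The field $u=u[\Om]$ satisfies
\begin{align}
\int_{B_r}|u|^2\,dx&\le C\beta^{2/7}r&&\text{for }r\ge1,\label{L2large}\\
\int_{B_r}|u|^2\,dx&\le Cr^{1/50}&&\text{for }0<r\le1,\label{L2small}
\end{align}
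and, for every $k\ge0$,
\begin{align}
|\nabla^ku(x)|&\le C_k\,\beta^{1/7}|x|^{-3/2-k}&&\text{for }|x|\ge\tfrac12,\label{far}\\
|\nabla^ku(x)|&\le C_k\,|x|^{-2-k-a_k}&&\text{for }2\e\le|x|\le\tfrac12.\label{near}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{energy} and Proposition \ref{inner} with $\gamma=0$, we have $\int|u[\Om^{\rm in}]|^2\le C\beta^{2/7}$. By \eqref{out}, $|u[\Om^{\rm out}]|\le C\beta^{1/7}\jp x^{-3/2}$. This gives \eqref{L2large}.

Next let $\gamma=\frac1{50}$, so that $\cE_\gamma\le C$, and let $r\le1$. Write $\Om^{\rm in}=\Om^1+\Om^2$ with $\Om^1=\mathbf 1_{\BB_{2r}}\Om$. By \eqref{energy}, $\int|u[\Om^1]|^2\le Cr^\gamma\cE_\gamma$. In $B_r$, estimate \eqref{mass} gives
\[
|u[\Om^2]|\le C\int_{\BB_2\setminus\BB_{2r}}\Om(Y)|Y|^{-4}\,dY\le Cr^{-2+\gamma/2}.
\]
Since $u[\Om^{\rm out}]$ is bounded, \eqref{L2small} follows.

Finally, let $r=|x|\ge2\e$. The field $v(y)=ru(ry)$ solves the unforced system in $D=\{\frac12<|y|<2\}$ and has nonnegative vorticity. Also $\|v\|_{L^2(D)}^2\le r^{-2}\int_{B_{2r}}|u|^2$. This is at most $C\beta^{2/7}r^{-1}$ if $r\ge\frac12$, and at most $Cr^{-2}$ if $r\le\frac12$. Theorem \ref{local} now yields \eqref{far} and \eqref{near}.
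\end{proof}

\subsection{Application of the Leray--Schauder degree}

The estimates above improve on assumption \eqref{small} when $\beta$ is small.

\begin{lemma}\label{improve}
There is an absolute constant $C_*$, and for each $\e\in(0,\frac14]$ a constant $C_\e$, with the following property. If $\beta\in[0,1]$, $\Om=T_\e(\beta,\Om)$ and $\cN(\Om)\le\delta$, then
\[
\cN(\Om)\le C_*\beta^{1/7}\qquad\text{and}\qquad\|\Om\|_\cX\le C_\e.
\]
\end{lemma}

\begin{proof}
In Cartesian coordinates, $h:=\partial_4u_1-\partial_1u_4=x_1\Om$. Thus
\begin{equation}\label{quot}
\Om(\rho,z)=\frac{h(\rho,0,0,z)}\rho=\int_0^1\partial_1h(t\rho,0,0,z)\,dt.
\end{equation}
Let $|X|\ge1$. We use the first expression if $\rho\ge|X|/2$ and the second one otherwise. Then \eqref{far} gives
\begin{equation}\label{Omfar}
\Om+|X||\nabla\Om|\le C\beta^{1/7}|X|^{-7/2}\qquad\text{for }|X|\ge1.
\end{equation}
Moreover $\int_{\BB_1}\Om\le C\cE_0^{1/2}\le C\beta^{1/7}$, by \eqref{mass} and Proposition \ref{inner}. This proves the first inequality.

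For the second one, let constants depend on $\e$. By \eqref{L2large}, $\int_{B_4}|u|^2\le C$. Normalize $p$ by Lemma \ref{pressure} with $D=B_4$ and $D'=B_3$. The force vanishes in $B_3\setminus\overline{B_1}$, so Lemma \ref{moser}, applied there to $H^+$, gives $H\le C$ on $\partial B_2$. When \eqref{head} is tested in $B_2$ with $(H-t)^+$, $t\ge\max_{\partial B_2}H$, the drift term disappears. Stampacchia's truncation argument therefore gives
\[
\max_{\overline{B_2}}H\le\max_{\partial B_2}H+C\|f\cdot u-\dv f\|_{L^4(B_2)},
\]
with $C$ independent of $u$. The right-hand side is bounded, by \eqref{L4}. Proposition \ref{reg} and Lemma \ref{boot}(b) then bound $u$ in $C^3(B_1)$. In view of \eqref{quot} and \eqref{Omfar}, this bounds $\|\Om\|_\cX$.
\end{proof}

We now fix $\beta_0\in(0,1]$ such that $C_*\beta_0^{1/7}<\delta$. This number does not depend on $\e$.

\begin{proposition}\label{approx}
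For every $\e\in(0,\frac14]$ there exists $\Om_\e\in\cX$ such that $\Om_\e=T_\e(\beta_0,\Om_\e)$ and $\cN(\Om_\e)<\delta$.
\end{proposition}

\begin{proof}
The set
\[
\mathcal O=\{\Om\in\cX:\cN(\Om)<\delta,\ \|\Om\|_\cX<C_\e+1\}
\]
is open and bounded in $\cX$. By Lemma \ref{improve}, $T_\e(\beta,\cdot)$ has no fixed point on $\partial\mathcal O$ for $0\le\beta\le\beta_0$. So the degree of $I-T_\e(\beta,\cdot)$ in $\mathcal O$ is constant on this interval. For $\beta=0$, the same lemma shows that $0$ is the only fixed point in $\overline{\mathcal O}$. Its index is $1$, because $\|T_\e(0,\Om)\|_\cX\le C\|\Om\|_\cX^2$. Hence the degree equals $1$ for $\beta=\beta_0$ as well.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{main}]
The statement is invariant under rotations and under the scaling $u\mapsto\lambda u(\lambda\,\cdot)$, $b\mapsto b/\lambda$. It is therefore enough to treat $b=\beta_0e_z$.

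Let $u_\e=u[\Om_\e]$, with $\Om_\e$ given by Proposition \ref{approx}. By \eqref{far} and \eqref{near}, along a sequence $\e\to0$ the fields $u_\e$ converge in $C^\infty_{\rm loc}(\R^4\setminus\{0\})$ to an axisymmetric field $u$ with $\omega\ge0$. The limit inherits the bounds of Lemma \ref{velocity}, which give \eqref{m1} and \eqref{m2}. By \eqref{L2small},
\[
\int_{B_r}|u_\e-u|^2\,dx\le Cr^{1/50}\qquad\text{for }0<r\le1,
\]
uniformly in $\e$. Consequently $u_\e\to u$ in $L^2_{\rm loc}(\R^4)$. Thus $\dv u=0$ in $\R^4$, and we may pass to the limit in
\[
-\int\bigl(u_\e\cdot\Delta\varphi+u_\e\otimes u_\e:\nabla\varphi\bigr)\,dx=\int F_\e\,b\cdot\varphi\,dx.
\]
This gives \eqref{weak}. As $u=O(|x|^{-3/2})$ at infinity, $u$ solves \eqref{P}.

It remains to prove \eqref{m3}. We have the representation
\begin{equation}\label{rep}
u_i=(\cS b)_i-\partial_k\cS_{ij}*(u_ju_k).
\end{equation}
Indeed, $|\nabla\cS|\le C|x|^{-3}$, while $|u|^2$ is locally integrable and $O(|x|^{-3})$ at infinity. So the convolution is well defined and is $O(|x|^{-2})$ at infinity. The difference of the two sides of \eqref{rep} solves the homogeneous Stokes system in $\R^4$ and tends to zero at infinity, hence it vanishes. In particular $|u|^2=O(|x|^{-4})$ at infinity. Inserting this in \eqref{rep} shows that the convolution is $O(|x|^{-3}\log|x|)$, which is \eqref{m3}.
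\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
We may assume that $b=|b|e_z$. Fix a divergence-free field $\varphi\in C_c^\infty(B_1)$ with $\varphi(0)=e_z$, and let $m(r)=\int_{B_r}|u|^2$. Using $\varphi(x/r)$ in \eqref{weak}, we get
\[
|b|\le Cr^{-2}\int_{B_r}|u|\,dx+Cr^{-1}m(r)\le C\bigl(m(r)^{1/2}+r^{-1}m(r)\bigr).
\]
Hence $m(r)\ge c\min\{|b|^2,|b|r\}$. If $u$ belonged to $L^{8/3}$ near the origin, H\"older's inequality would give $m(r)\le Cr\|u\|_{L^{8/3}(B_r)}^2=o(r)$ as $r\to0$, a contradiction.
\end{proof}

\appendix

\section{Computation of the symmetrized kernel}

Here we prove the inequality used in Proposition \ref{inner}. Recall that $\zeta=z|X|^{-\gamma}$, and that $V$ and $\kappa$ are defined in \eqref{V} and \eqref{kappa}.

\begin{proposition}\label{kernel}
Let $0\le\gamma\le\frac1{50}$. For all distinct $X,Y\in\R^6\setminus\{0\}$,
\[
\kappa(X,Y)\ge\tfrac12\bigl(|X|^{-\gamma}+|Y|^{-\gamma}\bigr).
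\]
\end{proposition}

\begin{remark}
For $\gamma=0$ one has $V=(X',-3z)$, and the kernel is simply
\[
\kappa(X,Y)=2+16\,\frac{\bigl((X-Y)\cdot e_z\bigr)^2}{|X-Y|^2}.
\]
\end{remark}

\begin{proof}[Proof of Proposition \ref{kernel}]
Put $r=|X|$, $\nu=X/r$, $\mu=z/r$ and $LX=(X',-3z)$. Then
\[
\zeta_z=r^{-\gamma}(1-\gamma\mu^2),\qquad V=r^{-\gamma}(LX+\gamma W),\qquad W:=z\,e_z-\mu^2X.
\]
We have $|L\nu|\le3$ and $|W|=r|\mu|\sqrt{1-\mu^2}\le r/2$.

Let $e$ be a unit vector. Clearly $e\cdot Le\le1$. The vector $r\nabla\mu=e_z-\mu\nu$ is orthogonal to $\nu$ and has length at most $1$, so
\[
e\cdot DW\,e=(e\cdot e_z)^2-\mu^2-2\mu\,(r\nabla\mu\cdot e)(\nu\cdot e)\le2.
\]
It follows that
\begin{equation}\label{DV}
e\cdot DV\,e\le r^{-\gamma}\Bigl(1+2\gamma+\gamma\bigl(3+\tfrac\gamma2\bigr)\Bigr)\le(1+6\gamma)\,r^{-\gamma}.
\end{equation}

By symmetry we may assume that $\sigma:=|X|/|Y|\le1$. Then
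\begin{align*}
\int_0^1|tX+(1-t)Y|^{-\gamma}\,dt&\le|Y|^{-\gamma}\int_0^1|1-(1+\sigma)t|^{-\gamma}\,dt\\
&=\frac{1+\sigma^{1-\gamma}}{(1+\sigma)(1-\gamma)}\,|Y|^{-\gamma}\le\frac{2^\gamma}{1-\gamma}\,|Y|^{-\gamma},
\end{align*}
where we used the concavity bound $1+\sigma^{1-\gamma}\le2^\gamma(1+\sigma)^{1-\gamma}$. Now integrate \eqref{DV} along the segment from $Y$ to $X$. Since $2|Y|^{-\gamma}\le|X|^{-\gamma}+|Y|^{-\gamma}$ and $\zeta_z\ge(1-\gamma)r^{-\gamma}$, we obtain
\[
\kappa(X,Y)\ge\Bigl(3(1-\gamma)-\frac{2^{1+\gamma}(1+6\gamma)}{1-\gamma}\Bigr)\bigl(|X|^{-\gamma}+|Y|^{-\gamma}\bigr).
\]
The coefficient is decreasing in $\gamma$, and at $\gamma=\frac1{50}$ it exceeds $2.94-2.32>\frac12$.
\end{proof}

\end{document}
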